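# A short proof of soliton resolution for the Boussinesq equation in the sector x/t > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Lenells described the solutions of $u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}$ in the sector $x/t>1$ as a modulated multi-soliton plus radiation, with error $O(t^{-1}\ln t)$. We give a short proof under the same hypotheses and with the same uniform error. One non-analytic change of unknown turns their Riemann–Hilbert problem into a scalar integral equation, which is solved by a Neumann series. When solitons are present, the printed statement needs two corrections. We prove the corrected statement and show why each correction is needed.

## 1. Introduction

**Previous work.** Charlier and Lenells developed inverse scattering for the Boussinesq equation in [2, 3]. The main theorem of [1], Theorem 2.1, is the expansion
$$u=u_{\rm sol}+t^{-1/2}u_{\rm rad}+O(t^{-1}\ln t),$$
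uniformly for $x/t$ in compact subsets of $(1,\infty)$. Their proof, the only one I know, is a Deift–Zhou analysis [4] with five successive transformations. It uses analytic approximation of the reflection coefficients, two contour deformations, and singular integral operators on the resulting contour. The poles are sorted by velocity, and a matrix soliton parametrix is bounded by a compactness argument.

**What is new.** The proof below needs none of these steps. It rests on three observations.

1. A single scalar Lipschitz function removes all the jumps except a $2\times2$ jump on one arc and its symmetric images. That jump is removed by an explicit formula.
2. What remains is a scalar equation in the variable $k+1/k$, so no matrix soliton parametrix is needed.
3. The poles are governed by a Hermitian matrix with one positive and one negative diagonal block. Its inverse is bounded independently of the residue constants, so all solitons and breathers are treated at once.

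The $x$-derivative of the remainder, which is needed to recover $u$, is estimated along the way. No lemma of [1] is used. Beyond textbook analysis, the inputs are the inverse scattering representation of [3], which is also the starting point of [1], and two classical formulas for Weber's function.

**Two corrections.** All references to [1] are to the arXiv version.

- The matrix $M_{\rm sol}$ in which [1, Theorem 2.1] is phrased does not exist as defined there, already for one soliton. It must be allowed poles at the sixth roots of unity.
- The printed $u_{\rm rad}$ omits a term containing $\partial_xM_{\rm sol}$. This term is negligible at distance $C\ln t$ or more from the solitons, but not on them.

Theorem 1 is the statement with these two corrections. Without solitons it is exactly the printed one. Section 6 proves these claims.

**Credit.** Non-analytic extensions, and their comparison with a constant-coefficient model, come from the $\bar\partial$ method of McLaughlin–Miller and Dieng–McLaughlin–Miller [5, 6], applied to solitons in [7]. The model is due to Its [8]. The triangular factorizations and the diagonal matrix $\Delta$ are those of [1], where a scalar reduction is also used to compute pure multi-solitons. Scalar $\bar\partial$ problems for this equation appear in [9]. The matrix argument in Section 3 is the standard one for quasi-definite matrices [10].

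## 2. Setting and statement

### Notation

Write $k=e^{\sigma+i\varphi}$, $\omega=e^{2\pi i/3}$ and $\zeta=x/t$. For $j=1,2,3$ put
$$p_j(k)=\omega^jk+\frac1{\omega^jk},\qquad l_j=\frac{ip_j}{2\sqrt3},\qquad \theta_j=xl_j+\frac{it(p_j^2-2)}{4\sqrt3}.$$
Let $L=\operatorname{diag}(l_j)$ and $\Theta=\operatorname{diag}(\theta_j)$. Then $\theta_2-\theta_1=t\Phi$, where
$$\Phi=\tfrac\zeta2(k-k^{-1})-\tfrac14(k^2-k^{-2}),\qquad \operatorname{Re}\Phi=\sinh\sigma\,(\zeta\cos\varphi-\cosh\sigma\cos2\varphi).\tag{1}$$
The $E_{ij}$ are the matrix units and $\sigma_3=\operatorname{diag}(1,-1)$. An invertible $2\times2$ matrix $X$ is identified with $X\oplus1$.

Let $\mathcal A=E_{21}+E_{32}+E_{13}$ and $\mathcal B=E_{12}+E_{21}+E_{33}$. A row vector $n$, or a matrix $G$, is *symmetric* if
$$n(k)=n(\omega k)\mathcal A^{-1}=n(1/k)\mathcal B,\qquad G(k)=\mathcal AG(\omega k)\mathcal A^{-1}=\mathcal BG(1/k)\mathcal B.$$
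The matrices $L$ and $\Theta$ are symmetric. A row vector is symmetric exactly when it has the form $(f(p_1),f(p_2),f(p_3))$ for one scalar function $f$.

The sector $\mathsf S=\{\pi/3\le\varphi\le2\pi/3\}$ is a fundamental domain for these symmetries. Each $p_j$ is injective on its interior, and the three images tile the plane. Let $\Sigma$ be the union of the unit circle $\mathbb T$ and the six rays $\varphi\in\frac\pi6+\frac\pi3\mathbb Z$.

### The inverse scattering representation

Let $u_0,u_1$ be real Schwartz initial data with $\int u_1=0$ that satisfy Assumptions (i)–(iii) of [1]. These require finitely many simple nonsingular solitons, generic behaviour at $k=\pm1$, and $r_1=0$ on $[0,i]$. We use them only through the following facts [3, Theorems 2.3, 2.6, 2.11].

**(S1)** The reflection coefficient $r_1$ is bounded and Lipschitz on $\mathbb T\cup(-i\infty,-i]$, and $r_1(i)=0$. Moreover
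$$r_2(k)=\frac{\omega^2-k^2}{1-\omega^2k^2}\,\overline{r_1(1/\bar k)},\tag{2}$$
$$r_1(k)+r_2(1/k)+r_1(\omega/k)\,r_2(\omega k)=0\qquad(k\in\mathbb T\setminus\{\pm\omega\}).\tag{3}$$
On $\mathbb T$ the fraction in (2) equals $\operatorname{Im}(\omega^2k)/\operatorname{Im}(\omega k)$. Hence $r_1r_2\ge0$ on the arc $\pi/2\le\varphi\le2\pi/3$.

**(S2)** There is a finite set
$$Z\subset\{|k|>1,\ 0\le\varphi<\tfrac\pi6\}\cup\{0<|k|<1,\ \pi\le\varphi<\tfrac{7\pi}6\}$$
with constants $c_\lambda$, $\lambda\in Z$. We discard any point with $c_\lambda=0$. For real $\lambda$ we have $ip_2'(\lambda)c_\lambda>0$.

**(S3)** The global solution is
$$u=-i\sqrt3\,\partial_x\lim_{k\to\infty}k(n_3-1).$$
Here $n(x,t,k)=(1,1,1)+O(1/k)$ is a symmetric row vector. It is meromorphic off $\Sigma$ and bounded away from its poles, and it has continuous boundary values away from the self-intersections of $\Sigma$. Its jumps and poles are as follows.

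*Jumps in $\mathsf S$.* Put $\psi=ne^\Theta$. On the ray $\varphi=\pi/2$, with $+$ denoting the side $\varphi>\pi/2$,
$$\psi_+=\psi_-\big(I-r_2(1/k)E_{12}\big)\quad(|k|>1),\qquad\psi_+=\psi_-\big(I+r_1(1/k)E_{21}\big)\quad(|k|<1).\tag{4}$$
On $\mathbb T$, the inner and outer boundary values satisfy $\psi_{\rm in}P_{\rm in}=\psi_{\rm out}P_{\rm out}$, where
$$P_{\rm in}=\begin{pmatrix}1&0&-r_2(\omega^2k)\\r_1(1/k)&1&r_1(\omega k)\\0&0&1\end{pmatrix},\quad P_{\rm out}=\begin{pmatrix}1&-r_2(1/k)&0\\0&1&0\\r_1(\omega^2k)&r_1(\omega^2/k)&1\end{pmatrix}\quad(\varphi<\tfrac\pi2),$$
$$P_{\rm in}=\begin{pmatrix}1&r_1(k)&r_1(\omega/k)\\0&1&-r_2(\omega^2/k)\\0&0&1\end{pmatrix},\quad P_{\rm out}=\begin{pmatrix}1&0&0\\-r_2(k)&1&0\\r_1(\omega^2k)&r_1(\omega^2/k)&1\end{pmatrix}\quad(\varphi>\tfrac\pi2).$$
Multiplying out with the help of (3) gives the jump matrices of [3], without their exponentials: $v_9=P_{\rm in}P_{\rm out}^{-1}$ in the first case and $v_7=P_{\rm out}P_{\rm in}^{-1}$ in the second.

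*Poles.* They are at most simple and lie in the orbit $\hat Z$ of $Z\cup\bar Z$ under $k\mapsto\omega k$ and $k\mapsto1/k$. At a nonreal $\lambda\in Z$, at its conjugate $\bar\lambda$, and at a real $\lambda\in Z$, respectively, the only singular entry satisfies
$$\operatorname{Res}n_3=c_\lambda e^{\theta_1-\theta_3}n_1,\qquad\operatorname{Res}n_2=-\frac{\overline{p_3'(\lambda)c_\lambda}}{p_2'(\bar\lambda)}e^{\theta_3-\theta_2}n_3,\qquad\operatorname{Res}n_2=c_\lambda e^{\theta_1-\theta_2}n_1.$$

### The residue conditions in scalar form

Define a finite set $\Pi$, an involution $q\mapsto q^*$ of $\Pi$, and constants $C^0_q$ as follows.

- A nonreal $\lambda\in Z$ contributes $q=p_3(\lambda)$ and $q^*=\overline{p_1(\lambda)}=p_2(\bar\lambda)$, with $C^0_q=-\overline{C^0_{q^*}}=p_3'(\lambda)c_\lambda e^{(\theta_1-\theta_3)(\lambda)}$. Here $\operatorname{Im}q>0>\operatorname{Im}q^*$.
- A real $\lambda\in Z$ contributes $q=q^*=p_2(\lambda)$, with $C^0_q=p_2'(\lambda)c_\lambda e^{(\theta_1-\theta_2)(\lambda)}$. Here $\operatorname{Im}q<0$.

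The signs follow from $\operatorname{Im}p_3=2\sinh\sigma\sin\varphi$. By (S2), the set $Z\cup\bar Z$ is disjoint from its five images under the symmetries. So the listed points are distinct and $\Pi\cap\bar\Pi=\emptyset$.

For $n_j=f(p_j)$, the pole conditions say that $f$ has at most simple poles, all in $\Pi$, and satisfies
$$\operatorname*{Res}_{p=q}f=C_q\,f(\overline{q^*})\qquad(q\in\Pi)\tag{5}$$
with $C=C^0$. These constants satisfy
$$C_{q^*}=-\overline{C_q}\ne0,\qquad iC_q>0\ \text{ if }q=q^*.\tag{6}$$

### The theorem

For $\zeta>1$ define $k_1=e^{i\varphi_1}$ by $\cos\varphi_1=(\zeta-\sqrt{\zeta^2+8})/4$ and $\varphi_1\in(\pi/2,2\pi/3)$. On $\mathbb T$ the phase $\Phi$ is imaginary, and
$$\partial_\varphi\operatorname{Im}\Phi=\zeta\cos\varphi-\cos2\varphi\quad\text{is positive for }|\varphi|<\varphi_1\text{ and negative for }\varphi_1<|\varphi|\le\pi.\tag{7}$$
Its derivative at $\varphi_1$ is $-\beta^2$, where $\beta=(\zeta^2+8)^{1/4}(\sin\varphi_1)^{1/2}$.

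Put $\ell=\ln(1+r_1r_2)$. With integrals taken counterclockwise along $\mathbb T$, define
$$\nu=-\frac{\ell(k_1)}{2\pi},\qquad\mu=\frac{\Gamma(1-i\nu)\,e^{\pi\nu/2-i\pi/4}}{\sqrt{2\pi}},$$
$$\Lambda(p)=\exp\Big(\frac1{2\pi i}\int_i^{k_1}\ell(s)\,d_s\ln\frac{p_1(s)-p}{p_2(s)-p}\Big),\qquad\Delta=\operatorname{diag}\big(\Lambda(p_j)\big),$$
$$R(k,s)=\frac{(s-k)^2(s-\omega/k)(s-\omega^2/k)}{(s-1/k)^2(s-\omega k)(s-\omega^2k)},$$
$$\alpha=t\operatorname{Im}\Phi(k_1)+\nu\ln\Big|\frac{(k_1-\omega/k_1)(k_1-\omega^2/k_1)}{3(k_1-1/k_1)^2\beta^2t}\Big|+\frac1{2\pi}\int_i^{k_1}\ln|R(k_1,s)|\,d\ell(s).$$
We will use the identity
$$p_j(s)-p_i(k)=\omega^js^{-1}(s-\omega^{i-j}k)(s-\omega^{-i-j}/k)\qquad(i,j=1,2,3).\tag{8}$$
In the notation of [1], $\beta=-ik_1z_\star$ and $\alpha=t\operatorname{Im}\Phi_{21}(\zeta,k_1)+\arg d_0$, and (8) gives $\Delta=\hat\Delta$.

The points $p_1(s)$ and $p_2(s)$ move monotonically along the real axis. Hence
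$$\Lambda(p)\overline{\Lambda(\bar p)}=1,\qquad\Lambda(\infty)=1,\qquad\big|\ln|\Lambda|\big|\le\sup\ell.$$
Multiplying $f$ by $\Lambda$ therefore changes the constants in (5) from $C_q^0$ to
$$C_q=C_q^0\,\Lambda(q)\overline{\Lambda(q^*)}.\tag{9}$$
These again satisfy (6). From now on $C_q$ means (9).

Let $m(p)=1+m^{(1)}/p+\cdots$ be the rational function with at most simple poles, all in $\Pi$, that satisfies (5). Lemma 2 shows that it exists and is unique. Put
$$Q(x,t)=m(p_1(k_1))\,\overline{m(p_2(k_1))}.$$

**Theorem 1.** *Let $\mathcal I\subset(1,\infty)$ be compact. As $t\to\infty$, uniformly for $x/t\in\mathcal I$,*
$$u=u_{\rm sol}+\frac{u_{\rm rad}}{\sqrt t}+O\Big(\frac{\ln t}t\Big),$$
*where $u_{\rm sol}=-i\sqrt3\,\partial_xm^{(1)}$ and*
$$u_{\rm rad}=\frac{4\sqrt3\,\operatorname{Im}(\omega^2k_1)}\beta\operatorname{Re}\Big[\mu\,r_1(k_1)e^{-i\alpha}\big(Q\operatorname{Im}k_1+i\,\partial_xQ\big)\Big].\tag{10}$$

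In the proof we fix $\zeta\in\mathcal I$ and a large $t$, and let $x=\zeta t+y$ with $|y|\le1$. The objects $\Phi$, $k_1$, $\Lambda$ and $\alpha$ are frozen at $\zeta$. Only $\Theta=\Theta_0+yL$ varies with $y$. All estimates are uniform in $\zeta$, $t$ and $y$.

## 3. The poles

Let $h$ be a function on $\mathbb C$ that is analytic near $\Pi$. The function
$$Sh=h+\sum_{q\in\Pi}\frac{\xi_q}{p-q}$$
satisfies (5) if and only if
$$H\xi=\big(h(\bar q)\big)_{q\in\Pi},\qquad\text{where}\quad H_{qs}=\frac1{s-\bar q}+\frac{\delta_{s,q^*}}{C_s}.$$

**Lemma 2.** *Under (6), $H$ is invertible and $\|H^{-1}\|\le C$, where $C$ depends only on $\Pi$. If the $C_q$ depend smoothly on a real parameter, then*
$$\|\partial H^{-1}\|\le C\sum_q\min\big(|C_q|,|C_q|^{-1}\big)\,|\partial\ln C_q|.\tag{11}$$

*Proof.* By (6), $iH$ is Hermitian. Split $\Pi=\Pi_+\cup\Pi_-$ and $\xi=\xi_++\xi_-$ according to the sign of $\operatorname{Im}q$.

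The $\Pi_+$ block of $iH$ is the Gram matrix of the linearly independent functions $\tau\mapsto e^{iq\tau}$ in $L^2(0,\infty)$. The $\Pi_-$ block is minus the corresponding Gram matrix in $L^2(-\infty,0)$, plus the diagonal entries $i/C_q<0$ at the points $q=q^*$. Hence
$$\operatorname{Re}\langle iH\xi,\xi_+-\xi_-\rangle=\langle iH\xi_+,\xi_+\rangle-\langle iH\xi_-,\xi_-\rangle\ge c|\xi|^2,$$
with $c>0$ depending only on $\Pi$. This proves the first claim.

Next, $He_s=e_{s^*}/C_s+O(1)$. So column $s^*$ of $H^{-1}$ is $O(\min(1,|C_s|))$. The same holds for row $s$, because $iH$ is Hermitian and $|C_{s^*}|=|C_s|$. Now (11) follows from
$$\partial H^{-1}=\sum_s\frac{\partial\ln C_s}{C_s}\,(H^{-1}e_{s^*})(e_s^TH^{-1}).\qquad\square$$

Thus $S$ is a well-defined linear operator, and $m=S1$.

Put $\tilde m(p)=\overline{m(\bar p)}$. Since $H^{-1}$ is skew-Hermitian, $(\mathbf 1^TH^{-1})_q=-\overline{\operatorname{Res}_qm}$. Therefore, for $s\notin\Pi\cup\bar\Pi$,
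$$\lim_{p\to\infty}p\,S\Big[\frac1{\,\cdot-s}\Big](p)=1+\sum_q\frac{(\mathbf 1^TH^{-1})_q}{\bar q-s}=\tilde m(s).\tag{12}$$

Both $\partial_y\ln C_q$ and $\partial_\zeta\ln\Lambda(q)$ are bounded. So by Lemma 2, freezing $\zeta$ has only a small effect on the derivatives in Theorem 1:
$$\partial_xm^{(1)}=\partial_ym^{(1)}+O(t^{-1}),\qquad\partial_xQ=\partial_yQ+O(t^{-1})\qquad\text{at }y=0.\tag{13}$$

## 4. Removing the jumps

Fix $\varphi_0<2\pi/3$ with $\varphi_0>\max_{\mathcal I}\varphi_1$. Let $U\subset\mathsf S$ be a thin neighbourhood of the arc $\gamma=\{e^{i\varphi}:\pi/2\le\varphi\le\varphi_0\}$, with closure disjoint from $\hat Z$ and $\partial\mathsf S$. By (7), the conditions
$$\Phi=\Phi(k_1)-\tfrac i2w^2,\qquad w'(k_1)=\frac\beta{ik_1}$$
define a conformal coordinate $w$ on $U$, which is bi-Lipschitz uniformly in $\zeta$. It is real and increasing along $\mathbb T$, and $\operatorname{Im}w>0$ inside $\mathbb T$. Put $z=\sqrt t\,w$.

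Fix a real $\chi\in C_c^\infty(U)$ that equals $1$ near $\gamma$. Set
$$a=\chi(k)\,r_1(e^{i\varphi}),\qquad b=\chi(k)\,r_2(e^{i\varphi})\qquad\text{on }U\cap\{\varphi\ge\pi/2\},$$
and $a=b=0$ elsewhere. These functions are Lipschitz because $r_1(i)=r_2(i)=0$, and $ab\ge0$. Write
$$V[a,b]=(I-bE_{21})(I-aE_{12}).$$

### 4.1. Reduction to one 2 × 2 jump

Consider the sectors
$$\Omega_0=\{|k|\ge1,\ |\varphi|\le\tfrac\pi2\},\quad\Omega_1=\{|k|\le1,\ \tfrac\pi2\le\varphi\le\tfrac{7\pi}6\},\quad\Omega_2=\{|k|\le1,\ \tfrac{7\pi}6\le\varphi\le\tfrac{3\pi}2\}.$$
Choose bounded Lipschitz functions $\rho_j$ on $\Omega_j$, in the order $j=0,2,1$, with the boundary values
$$\begin{aligned}
\rho_0&=r_1(k)+b(\omega k)r_1(\omega/k)&&\text{on }\partial\Omega_0\cap\{\varphi\le\pi/6\},\\
\rho_0&=-r_2(1/k)&&\text{on }\partial\Omega_0\cap\{\varphi\ge\pi/6\},\\
\rho_2&=b(1/k)-r_2(1/k)&&\text{on }\Omega_2\cap\mathbb T,\\
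\rho_1&=r_1(k)-a(k)&&\text{on }\Omega_1\cap\mathbb T,\\
\rho_1&=\rho_2(k)+r_1(\omega/k)\rho_0(\omega^2/k)&&\text{on }\Omega_1\cap\Omega_2.
\end{aligned}$$
The product in the first line means $0$ where $b(\omega k)=0$. The poles $\pm\omega^2$ of $r_2$ are never met. The prescriptions agree at $e^{i\pi/6}$ and at $e^{7\pi i/6}$, by (3) and $r_1(i)=0$. So the data are Lipschitz, and Lipschitz extensions exist.

By cutting off, we keep the support of $\rho_0$ within a small distance $\varepsilon$ of $\partial\Omega_0$. Likewise we keep the supports of $\rho_1$ and $\rho_2$ within $\varepsilon$ of the arc $\varphi_0\le\varphi\le2\pi-\varphi_0$ of $\mathbb T$. Let $\rho=\rho_j$ on $\Omega_j$, and $\rho=0$ elsewhere. For small $\varepsilon$ the support of $\rho$ avoids $\hat Z$, and (1) and (7) give
$$\operatorname{Re}\Phi\ge c\,|\sinh2\sigma|\qquad\text{on }\operatorname{supp}\rho.\tag{14}$$

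Define the symmetric matrix
$$g(k)=\begin{pmatrix}1&\rho(k)&\rho(\omega/k)\\\rho(1/k)&1&\rho(\omega k)\\\rho(\omega^2k)&\rho(\omega^2/k)&1\end{pmatrix}.$$

**Lemma 3.** *We have $\det g=1$. The only jump of $\psi g$ in $\mathsf S$ is $(\psi g)_{\rm in}=(\psi g)_{\rm out}V[a,b]$ on $\mathbb T$.*

*Proof.* In $\mathsf S$ we have $g_{13}=g_{23}=0$ outside $\mathbb T$, and $g_{31}=g_{32}=0$ inside. Also $g_{12}g_{21}=0$. Hence $\det g=1$.

On the ray $\varphi=\pi/2$ with $|k|>1$, the third row of $g$ is continuous, and
$$g_+=I+g_{31}E_{31}+g_{32}E_{32},\qquad g_-=g_+-r_2(1/k)E_{12}=\big(I-r_2(1/k)E_{12}\big)g_+.$$
On the same ray with $|k|<1$,
$$g_+=I+\rho_0(\omega/k)E_{13}+\rho_2(\omega k)E_{23},$$
$$g_-=I+r_1(1/k)E_{21}+\rho_0(\omega/k)E_{13}+\rho_1(\omega k)E_{23}.$$
The last prescription for $\rho_1$ says exactly that $g_-=(I+r_1(1/k)E_{21})g_+$. So by (4), $\psi g$ is continuous across the ray.

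On $\mathbb T\cap\mathsf S$, reading off the boundary values gives
$$g_{\rm in}=P_{\rm in}(I-aE_{12}),\qquad g_{\rm out}=P_{\rm out}(I+bE_{21}).$$
Together with $\psi_{\rm in}P_{\rm in}=\psi_{\rm out}P_{\rm out}$, this gives the stated jump. $\square$

### 4.2. The model

Let $\kappa$ be a smooth function of $\arg z$ with values in $[0,1]$. We take $\kappa=1$ within angle $\pi/6$ of the real axis and $\kappa=0$ within angle $\pi/6$ of the imaginary axis. In the quadrants I, II, III, IV of the $z$-plane respectively, put
$$T[a,b]=I+\kappa aE_{12},\qquad I+\frac{\kappa b}{1+ab}E_{21},\qquad I-\frac{\kappa a}{1+ab}E_{12},\qquad I-\kappa bE_{21}.$$
On the real axis, with $\pm$ denoting limits from above and below, multiplication gives
$$T_-^{-1}\,V[a,b]\,T_+=\begin{cases}I,&z>0,\\(1+ab)^{-\sigma_3},&z<0.\end{cases}\tag{15}$$

Set
$$A=r_1(k_1)e^{-i\alpha},\qquad B=r_2(k_1)e^{i\alpha},\qquad\mathcal E=z^{i\nu}e^{-iz^2/4},$$
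with the principal branch. Then $1+AB=e^{-2\pi\nu}$. Since $|\Gamma(1-i\nu)|^2=\pi\nu/\sinh\pi\nu$, we also have $|\mu|^2AB=-\nu$. Let $T_0=T[A\mathcal E^{-2},B\mathcal E^2]$.

**Lemma 4.** *There is a uniformly bounded $2\times2$ matrix $Y(z)$, continuous for $z\ne0$ and smooth off $\mathbb R$, such that $\det Y=1$, $\bar\partial Y=Y\bar\partial T_0$ off $\mathbb R$, and*
$$Y=I+\frac{Y_1}z+O(z^{-2}),\qquad Y_1=\mu AE_{12}-\bar\mu BE_{21}.$$

*Proof.* Let $D_\tau$ be Weber's parabolic cylinder function. For odd $j$ define the entire function $D^j_\tau(z)=e^{i\pi j\tau/4}D_\tau(e^{-i\pi j/4}z)$. The classical asymptotic and connection formulas [12] read
$$D_\tau^j=z^\tau e^{\pm iz^2/4}\big(1+O(z^{-2})\big)\qquad\big(j\equiv\pm1\bmod4,\ \ |\arg z-\tfrac{j\pi}4|\le\tfrac{7\pi}{12}\big),\tag{16}$$
$$D_\tau^{j-2}-D_\tau^{j+2}=\frac{i\sqrt{2\pi}\,e^{i\pi j(2\tau+1)/4}}{\Gamma(-\tau)}\,D^j_{-\tau-1}.\tag{17}$$
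The estimate (16) is uniform for bounded $\tau$. Put
$$F_j=\begin{pmatrix}D^j_{-i\nu}\\-\bar\mu B\,D^j_{-1-i\nu}\end{pmatrix}\quad(j\equiv1\bmod4),\qquad F_j=\begin{pmatrix}\mu A\,D^j_{i\nu-1}\\D^j_{i\nu}\end{pmatrix}\quad(j\equiv-1\bmod4).$$

For $j=1$ and $\tau=i\nu-1,\ i\nu$, the coefficient in (17) is $1/\mu,\ \nu/\mu$. For $j=-1$ and $\tau=-i\nu,\ -1-i\nu$, it is $-\nu/\bar\mu,\ -1/\bar\mu$. Passing from $j=1$ to $j=-3$, or from $j=-1$ to $j=3$, multiplies these coefficients by $-e^{2\pi\nu}$. Hence
$$F_{-1}=F_3+AF_1,\qquad F_1=F_{-3}-BF_{-1},\qquad F_5=F_1+\frac{BF_3}{1+AB},\qquad F_{-5}=F_{-1}-\frac{AF_{-3}}{1+AB}.$$

Let $\Psi=(F_1,F_3)$ in the upper half-plane and $\Psi=(F_{-3},F_{-1})$ in the lower. The first two relations give $\Psi_+=\Psi_-V[A,B]$. Define
$$Y=\Psi\,T[A,B]\,\mathcal E^{\sigma_3}.$$
This satisfies the $\bar\partial$ equation. It is continuous across $\mathbb R\setminus\{0\}$ by (15), because $\mathcal E_+=(1+AB)\mathcal E_-$ for $z<0$.

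By the four relations, $\Psi T[A,B]$ equals
$$\big(F_1,\ (1-\kappa)F_3+\kappa F_{-1}\big),\qquad\big((1-\kappa)F_1+\kappa F_5,\ F_3\big),$$
$$\big(F_{-3},\ (1-\kappa)F_{-1}+\kappa F_{-5}\big),\qquad\big((1-\kappa)F_{-3}+\kappa F_1,\ F_{-1}\big)$$
in the four quadrants. Each $F_j$ occurs only where (16) applies. This gives the expansion and the boundedness of $Y$. Finally, $\det Y=\det\Psi$ is entire and tends to $1$. $\square$

**Lemma 5.** *For small $w$ with $|\arg w|\le5\pi/6$,*
$$\mathcal F:=e^{t\Phi}\,\frac{\Lambda(p_1)}{\Lambda(p_2)}=e^{i\alpha}\mathcal E^2\,\big(1+O(|w\ln|w||)\big).$$

*Proof.* By (8),
$$\ln\frac{\Lambda(p_1)}{\Lambda(p_2)}=\frac1{2\pi i}\int_i^{k_1}\ell(s)\,d_s\ln R(k,s).$$
Write $\ell=\ell(k_1)+(\ell-\ell(k_1))$. The first part contributes $2i\nu\ln w$ plus a function analytic at $k_1$. Since $\ell$ is Lipschitz, the contribution of the second part differs from its value at $k=k_1$ by
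$$O\Big(|k-k_1|\int_i^{k_1}\frac{|ds|}{|s-k|}\Big)=O(|w\ln|w||).$$
This proves the lemma up to a factor independent of $k$.

To find that factor, take $w>0$. Then $R(k,s)$ is real by (8). Integration by parts, using $\ell(i)=0$, gives
$$\ln\frac{\Lambda(p_1)}{\Lambda(p_2)}=i\nu\ln|R(k,k_1)|+\frac i{2\pi}\int_i^{k_1}\ln|R(k,s)|\,d\ell(s).$$
Let $w\downarrow0$ and use $|k-k_1|\sim z/(\beta\sqrt t)$. The factor is $e^{i\alpha}$. $\square$

### 4.3. The change of unknown

Put $T_1=T[a\mathcal F^{-1},b\mathcal F]$ and $Y_\chi=I+\chi\,(Y(z)-I)$. Define
$$K=T[ae^{-t\Phi},be^{t\Phi}]\,\Delta\,Y_\chi^{-1}=\Delta\,T_1Y_\chi^{-1}\quad\text{in }U,\qquad K=\Delta\quad\text{in }\mathsf S\setminus U,$$
and extend $K$ by symmetry.

The matrices $K^{\pm1}$ are bounded. Indeed, $Y_\chi=Y$ near $k_1$, and $Y_\chi=I+O(t^{-1/2})$ elsewhere. In each quadrant, the exponential that occurs in $T_0$ or $T_1$ has modulus $e^{-t|\operatorname{Re}w\operatorname{Im}w|}$.

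Now set
$$G_1=e^{\Theta_0}ge^{-\Theta_0},\qquad G=G_1K,\qquad N=n\,e^{yL}Ge^{-yL}.$$
The matrix $G$ does not depend on $y$. It equals $\Delta$ outside a thin neighbourhood of $\Sigma$, and in particular near $\hat Z$.

**Proposition 6.** *The symmetric vector $N$ is bounded away from $\hat Z$. It is continuous across $\Sigma$ except at finitely many points. Off $\Sigma\cup\hat Z$ it is locally Lipschitz and satisfies $\bar\partial N=NW$, where $W=e^{yL}G^{-1}(\bar\partial G)e^{-yL}$. On $\mathsf S$ we have $W=W_0+W_1$, with*
$$W_0=-\frac{\bar\partial\chi}{\sqrt t\,w}\,e^{yL}Y_1e^{-yL},\qquad\|W_1\|_{L^1}\le C\frac{\ln t}t,\qquad\|W_1\|_{L^4}\le C\frac{\ln t}{t^{1/4}}.\tag{18}$$
*The first two $y$-derivatives of $W_1$ obey the same bounds.*

*Proof.* We have $N=\psi g\,e^{-\Theta_0}Ke^{-yL}$. By Plemelj's formula, the only jump of $\Delta$ in $\mathsf S$ is $\Delta_{\rm in}=\Delta_{\rm out}(1+ab)^{\sigma_3}$, on the arc from $i$ to $k_1$. Continuity therefore follows from Lemma 3 and (15).

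For the estimates, write
$$G^{-1}\bar\partial G=K^{-1}(G_1^{-1}\bar\partial G_1)K+K^{-1}\bar\partial K.$$

*The first term.* The off-diagonal entries of $G_1$ are the values of $\rho e^{-t\Phi}$ at the six images of $k$. By (14), $G_1-I$ and $\bar\partial G_1$ are $O(e^{-ct|\sinh2\sigma|})$. The chain rule, conjugation by $e^{yL}$ and differentiation in $y$ cost at most a factor $e^{C\cosh\sigma}$. For large $t$ this factor is absorbed by decreasing $c$. In particular, $N$ is bounded away from $\hat Z$.

*The second term.* It vanishes on $\mathsf S\setminus U$. In $U$ we have $T_1^{-1}\bar\partial T_1=\bar\partial T_1$, so Lemma 4 gives
$$K^{-1}\bar\partial K=\big(Y_\chi\,\bar\partial T_1-\chi Y\,\bar\partial T_0-(Y-I)\,\bar\partial\chi\big)Y_\chi^{-1}.$$

On a small fixed disc about $k_1$ we have $\chi=1$, and this equals $Y\,\bar\partial(T_1-T_0)\,Y^{-1}$. When $\bar\partial$ falls on $a$ or $b$, the result is $O(e^{-t|\operatorname{Re}w\operatorname{Im}w|})$. When it falls on $\kappa$, it produces a factor $O(1/|w|)$, supported where $|\arg w|\le5\pi/6$ and $|\operatorname{Re}w\operatorname{Im}w|\ge|w|^2/3$. By Lemma 5 and the Lipschitz continuity of $a$ and $b$, that contribution is $O(|\ln|w||\,e^{-t|w|^2/3})$.

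Outside the disc, $\bar\partial T_0$ and $\bar\partial T_1$ are each $O(e^{-t|\operatorname{Re}w\operatorname{Im}w|})$. The remaining term is $-\bar\partial\chi\,Y_1/z+O(1/t)$.

Altogether, $W_1$ and its first two $y$-derivatives are bounded by a constant times
$$e^{-ct|\sinh2\sigma|}+\mathbf 1_U\Big(e^{-t|\operatorname{Re}w\operatorname{Im}w|}+|\ln|w||\,e^{-t|w|^2/3}+t^{-1}\Big).$$
Integrating, with $\int_0^1\!\int_0^1e^{-ts_1s_2}\,ds_1\,ds_2=O(t^{-1}\ln t)$, gives (18). $\square$

## 5. Proof of Theorem 1

**Step 1: a scalar integral equation.** Write $N_j=f(p_j)$. Since $N=n\Delta$ near $\hat Z$, the function $f$ satisfies (5) with the constants (9).

Let $E$ be the complement of fixed small discs about the points of $\Pi\cup\bar\Pi$, chosen so that $p_j(\operatorname{supp}W)\subset E$ for all $j$. For $h\in L^\infty(E)$ define
$$(\mathcal Ch)(p)=\frac1\pi\sum_{i,j}\iint_{\mathsf S}\frac{h(p_i(k))\,W_{ij}(k)\,p_j'(k)}{p-p_j(k)}\,d^2k.$$
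If $k'$ and $k''$ are the roots of $p_j(k)=p$, then
$$\frac{p_j'(k)}{p_j(k)-p}=\frac1{k-k'}+\frac1{k-k''}-\frac1k.$$
Splitting at $|k-\xi|=t^{-1/2}$ and using Hölder's inequality, we get from (18)
$$\sup_{\xi\in\mathbb C}\iint_{\mathsf S}\frac{|W_1|}{|k-\xi|}\,d^2k\le t^{1/2}\|W_1\|_{L^1}+Ct^{-1/4}\|W_1\|_{L^4}\le C\frac{\ln t}{\sqrt t}.$$
The term $W_0$ is $O(t^{-1/2})$ and is supported in $U$. So $\mathcal C$ maps $L^\infty(E)$ to bounded continuous functions on $\mathbb C$. It is $C^1$ in $y$ in operator norm, and
$$\|\mathcal C\|+\|\partial_y\mathcal C\|\le Ct^{-1/2}\ln t.$$

Because the sets $p_j(\mathsf S)$ tile the plane, a change of variables shows that
$$(\mathcal Cf)(p)=\frac1\pi\iint_{\mathbb C}\frac{\bar\partial f(s)}{p-s}\,d^2s.$$
Hence $f-\mathcal Cf$ is analytic off $p_3(\Sigma)\cup\Pi$. By Proposition 6, Morera's theorem and the removable singularity theorem, it is analytic off $\Pi$. It tends to $1$ at infinity. So by Liouville's theorem, $f$ is $1+\mathcal Cf$ plus simple fractions with poles in $\Pi$. Since $f$ satisfies (5),
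$$f=S(1+\mathcal Cf)=m+S\mathcal Cf.\tag{19}$$

**Step 2: the Neumann series.** By Lemma 2, $S$ and $\partial_yS$ are uniformly bounded from the supremum norm on $\mathbb C$ to that on $E$. We already know that $f\in L^\infty(E)$. So for large $t$ we have $f=(1-S\mathcal C)^{-1}m$, and
$$\|f-m\|_{L^\infty(E)}+\|\partial_y(f-m)\|_{L^\infty(E)}\le Ct^{-1/2}\ln t.\tag{20}$$

**Step 3: the coefficient of $1/p$.** Let $f^{(1)}=\lim p(f-1)$ as $p\to+\infty$ along the real axis. There $f=n_3\Lambda$, and $\Lambda$ does not depend on $y$. So (S3) gives
$$u=-i\sqrt3\,\partial_yf^{(1)}.$$

For large positive $p$ we have $|p-p_j|\ge cp$ on $\operatorname{supp}W$. Dominated convergence, (19) and (12) yield the exact formula
$$f^{(1)}=m^{(1)}+\frac1\pi\sum_{i,j}\iint_{\mathsf S}f(p_i)\,W_{ij}\,\tilde m(p_j)\,p_j'\,d^2k.$$
In the integral, replace $W$ by $W_0$, and then $f$ by $m$. By (18) and (20), each replacement changes the integral, and its $y$-derivative, by $O(t^{-1}\ln t)$. Call the resulting term $J$. Then
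$$u=-i\sqrt3\,\partial_y(m^{(1)}+J)+O(t^{-1}\ln t).\tag{21}$$

**Step 4: evaluation.** For $h$ analytic in $U$, the Cauchy–Pompeiu formula gives
$$-\frac1\pi\iint\frac{h\,\bar\partial\chi}w\,d^2k=\frac{h(k_1)}{w'(k_1)}=\frac{ik_1}\beta\,h(k_1).$$
At $k_1$ the $p_j$ are real, $ik_1p_j'=-2\operatorname{Im}(\omega^jk_1)$, and $l_2-l_1=i\operatorname{Im}k_1$. By (2), $B\operatorname{Im}(\omega k_1)=\bar A\operatorname{Im}(\omega^2k_1)$. Hence
$$J=-\frac{2\operatorname{Im}(\omega^2k_1)}{\beta\sqrt t}\,(X-\bar X),\qquad X=\mu A\,Q\,e^{-iy\operatorname{Im}k_1}.$$
Therefore
$$-i\sqrt3\,\partial_yJ=\frac{4\sqrt3\,\operatorname{Im}(\omega^2k_1)}{\beta\sqrt t}\operatorname{Re}(i\,\partial_yX).$$
At $y=0$ we have $i\,\partial_yX=\mu A\,(Q\operatorname{Im}k_1+i\,\partial_yQ)$. Substituting in (21) and using (13) proves Theorem 1. $\blacksquare$

## 6. Comparison with the printed statement

This section is not needed for the proof of Theorem 1.

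In [1, RH problem 2.7], $M_{\rm sol}$ is required to be symmetric, analytic on $\mathbb C\setminus\hat Z$, and equal to $I$ at infinity. Its columns must satisfy the pole conditions of the entries of $n\Delta$. The term $u_{\rm sol}$ is obtained from $(1,1,1)M_{\rm sol}$ by the formula in (S3).

Put $\mathbf v=-ik\,(p_1',p_2',p_3')^T$. Using $|\mu|^2AB=-\nu$, the printed radiation coefficient can be written as
$$\frac{\sqrt3\operatorname{Im}k_1}\beta\,(1,1,1)\,M_{\rm sol}\,(\mu AE_{12}+\bar\mu BE_{21})\,M_{\rm sol}^{-1}\mathbf v\,\Big|_{k=k_1}.\tag{22}$$
If $Z=\emptyset$, then $M_{\rm sol}=I$ and $Q=1$, and (22) equals (10).

### (a) The matrix problem has no solution for one soliton

Let $Z=\{\lambda\}$ with $\lambda$ real, so that $\Pi=\{q\}$. Suppose that a solution $M$ exists. By symmetry, $M(0)=M(\infty)=I$.

The third column has at most simple poles, at the two roots of $p_3=q$. It therefore equals $e_3+\xi/(p_3-q)$ for some $\xi\in\mathbb C^3$. The $\mathcal B$-symmetry gives $\xi_1=\xi_2$. The $\mathcal A$-symmetry gives $M_{ij}=\delta_{ij}+\xi_{i-j}/(p_j-q)$, with indices modulo 3.

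Put $\tau=C_q/(\bar q-q)$, which is negative by (6). The residue condition at $\lambda$ reads
$$\xi_2=C_q+\tau\xi_3,\qquad\xi_3=\tau\xi_1,\qquad\xi_1=\tau\xi_2.$$
Together with $\xi_1=\xi_2$, this forces $\xi=0$ and then $C_q=0$, a contradiction. A related failure of the matrix problem is known for the KdV equation [11].

### (b) The repaired matrix

For $d=0,1,2$ let $m_d=(\partial_y+l)^dm$, where $l=ip/(2\sqrt3)$. Each $m_d$ satisfies (5), as one sees by differentiating (5) in $y$. Define
$$M_{\rm sol}=\big(l_j^{\,d}\big)_{d,j}^{-1}\,\big(m_d(p_j)\big)_{d,j}.$$
This matrix is symmetric, tends to $I$, and satisfies the pole conditions. Its only other possible poles are the sixth roots of unity, where the Vandermonde determinant has simple zeros.

Its determinant has no poles. At the roots of unity two columns of $(m_d(p_j))$ coincide, and on $\hat Z$ the residue of one column is a multiple of another column. Hence $\det M_{\rm sol}=1$.

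We claim that
$$(1,1,1)M_{\rm sol}=\big(m(p_j)\big)_j,\qquad M_{\rm sol}^{-1}\mathbf v=\big(\tilde m(p_j)\mathbf v_j\big)_j.\tag{23}$$
The first identity is immediate. For the second, sum the residues of
$$p\mapsto\frac{m_d(p)\tilde m(p)-l^d}{p^3-3p-k^3-k^{-3}},$$
which is $O(p^{-2})$ at infinity. The residues at $q$ and $\overline{q^*}$ cancel by (5) and (6), since $p^3-3p$ takes the same value at these two points. The remaining poles are the points $p_j(k)$. Their residues give
$$\sum_jm_d(p_j)\,\tilde m(p_j)\,p_j'=\sum_jl_j^{\,d}\,p_j'\qquad(d=0,1,2),$$
which is the second identity.

By (23), with this $M_{\rm sol}$ the soliton term of [1] is our $u_{\rm sol}$, and **(22) is (10) with the term $i\,\partial_xQ$ deleted**. The term is lost just after equation (10.2) of [1], where $\partial_x$ is applied to the oscillating exponentials but not to $M_{\rm sol}$.

### (c) The size of the omitted term

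By (9), $|C_q|\asymp e^{-\epsilon_q(x-\zeta_qt)}$. Here $\zeta_q$ is the velocity of the corresponding soliton, and $\epsilon_q=-\operatorname{Im}(q+q^*)/(2\sqrt3)$ is nonzero by (S2). So (11) and (13) give
$$\partial_xQ=O\Big(t^{-1}+\sum_qe^{-c|x-\zeta_qt|}\Big).$$
Thus, for a suitable $C$, Theorem 1 implies the printed expansion wherever $|x-\zeta_qt|\ge C\ln t$ for all $q$.

On a soliton the term cannot be dropped. Let $Z=\{\lambda\}$ with $\lambda>1$, and suppose that $r_1(k_1(\zeta_q))\ne0$. With $\tau$ as in (a),
$$m=1+\frac{|\tau|}{1+|\tau|}\cdot\frac{q-\bar q}{p-q}.$$
So $Q$ is a polynomial of degree two in $|\tau|/(1+|\tau|)$, a quantity whose $y$-derivative never vanishes. Along the line $x=\zeta_qt+x_0$, therefore, $\partial_xQ$ has a limit as $t\to\infty$, and this limit is nonzero for all but at most one $x_0$.

Along the same line $\alpha$ is continuous and tends to $+\infty$, because $\operatorname{Im}\Phi(k_1)>0$. Hence the difference between (10) and (22) does not tend to zero. For such data the printed expansion is in error by at least $ct^{-1/2}$ along a sequence $t\to\infty$.
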